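\documentclass{amsart}
\usepackage{amscd,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\codim}{\operatorname{codim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Intersection numbers and leafwise reduced cohomology]{A short proof of the intersection criterion for the leafwise reduced cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of \'Alvarez L\'opez and Hector that detects infinite dimensional leafwise reduced cohomology by intersection numbers of subfoliations. The dual class of a subfoliation is obtained by moving it along the leaves and pushing forward a bump form from the space of parameters. The intersection formula then becomes an exact computation in one product chart, with no Thom forms and no convergence estimates.
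\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

For a $C^\infty$ foliation $\calF$ on a manifold $M$, write $\Omega_c^\cdot(\calF)$ for the compactly supported smooth sections of $\bigwedge T^\ast\calF$, with the usual topology of test sections. Differentiation along the leaves, $d_\calF$, makes this space a complex. The image of $d_\calF$ need not be closed, and so one considers the \emph{leafwise reduced cohomology} with compact supports,
$$
\calH_c^\cdot(\calF)=\ker d_\calF\big/\,\overline{\operatorname{im}d_\calF}\;.
$$
In top degree, for oriented $\calF$, its continuous dual consists of the holonomy invariant transverse distributions \cite{Haefliger}. For Riemannian foliations on closed manifolds it is described by leafwise harmonic forms \cite{AK}.

This cohomology can have infinite dimension even when $M$ is closed and every leaf is dense. \'Alvarez L\'opez and Hector gave a geometric criterion for infinite dimension \cite[Theorem~2.2]{AH}. They take two subfoliations of complementary dimensions, weight the first by a basic function $f$ and the second by an invariant distribution $D$, and define an \emph{intersection number}. Their theorem says roughly this: \emph{if there are sequences of weights $f_m$ and $D_n$ whose matrix of intersection numbers is diagonal, with no zero on the diagonal, then $\calH_c^\cdot(\calF)$ has infinite dimension.} It is the source of all the infinite dimensionality results of \cite{AH}, which concern Riemannian, suspension and Lie foliations.

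The difficulty is to represent the first weighted subfoliation by a smooth leafwise closed form, and to evaluate the second on that form. In \cite[Section~4]{AH}, the only earlier proof known to us, the form comes from a Thom form in a leafwise tubular neighborhood. Its evaluation uses a second tubular neighborhood, which is not compatible with the first. The discrepancy is removed by concentrating the Thom forms near the zero section and estimating derivatives of all orders of the resulting fiber integrals \cite[Lemma~4.1 and Corollary~4.2]{AH}. M\"umken \cite{Mumken} also uses Thom forms and a limit to define a related intersection product, in the presence of a bundle-like metric.

Our aim is to prove the criterion without that analysis. The idea is visible when there is a single leaf $L$, containing closed oriented submanifolds $K_1,K_2$ that are transverse and of complementary dimensions. Move $K_1$ by diffeomorphisms $\phi_s$, with $s$ in a ball $B\subset\R^N$ and $\phi_0=\operatorname{id}$, using so many parameters that $(x,s)\mapsto\phi_s(x)$ is a submersion $K_1\times B\to L$. Take an $N$-form $\beta$ on $B$ with small support and integral one, and integrate it along the fibers of this submersion. The result is a closed form on $L$. By Fubini's theorem, its integral over $K_2$ is the integral of $\beta$ over
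$$
\{\,(x,s,y)\in K_1\times B\times K_2\mid\phi_s(x)=y\,\}\;.
$$
When $B$ is small, this manifold consists of one copy of $B$ for each point of $K_1\cap K_2$, oriented by the sign of that point. So the integral is the intersection number. For a foliation, the finite set $K_1\cap K_2$ becomes a transversal $T$, the copies of $B$ become the plaques of a chart, and the sum over the points becomes the distribution $D$. In this chart $f$ depends only on the transverse variable and $\beta$ only on the plaque variable, so that nothing has to be estimated.

The ingredients are classical. Averaging over small motions goes back to de~Rham's regularization of currents \cite{deRham}, and extending a map to a submersion is the usual device of transversality theory \cite[Chapter~2]{GP}. Without foliations, Poincar\'e duals of maps are obtained by fiber integration in this way in Parker's work \cite{Parker}. The flows used below also define the path holonomy bisubmersions of \cite{AS}, and the chart is built by Ehresmann's argument \cite{Ehresmann}. The reduction of the theorem to a duality formula, in Section~\ref{sec:subfoliations}, is that of \cite{AH}. What is new here is the proof of that formula, in Section~\ref{sec:Poincare}. No result of \cite{AH} is used, and we do not revisit its applications or its separate theorem on nilmanifolds.

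\section{Main result}\label{sec:main}

Manifolds, foliations, maps and forms are $C^\infty$ throughout. A \emph{transversal} of a foliation is a map into the ambient manifold whose differential induces isomorphisms onto the normal spaces of the foliation. A \emph{holonomy invariant transverse distribution} $D$ assigns a distribution $D_T$ to each transversal $T$, compatibly with restrictions and holonomy transformations. Its support is the closed saturated set whose preimage in each $T$ is $\supp D_T$. A function is \emph{basic} if it is constant on every leaf.

The intersection number depends on the following data.
\begin{itemize}
\item[(a)] Oriented foliations $\calF,\calF_1,\calF_2$ on manifolds $M,M_1,M_2$, with
$$
\dim\calF=\dim\calF_1+\dim\calF_2\;,\qquad\codim\calF_1=\codim\calF\;,
$$
and immersions $\iota_i:M_i\to M$ that send leaves into leaves. The $\iota_i$ are \emph{transversely regular}: they induce injections of the normal spaces of $\calF_i$ into those of $\calF$. We set $k=\dim\calF_2$.
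\item[(b)] A basic function $f$ of $\calF_1$ with compact support.
\item[(c)] A holonomy invariant transverse distribution $D$ of $\calF_2$, with support $S$, such that $\iota_2|_S$ is proper.
\end{itemize}
The maps $\iota_1|_{\supp f}$ and $\iota_2|_S$ are required to \emph{intersect transversely} in $\calF$. This means that
\begin{equation}\label{e:sum}
T_x\calF_1\oplus T_y\calF_2\to T_{\iota_1(x)}\calF\;,\qquad(a,b)\mapsto\iota_{1\ast}a+\iota_{2\ast}b\;,
\end{equation}
is an isomorphism at every point of the set
$$
C=\{\,(x,y)\in\supp f\times S\mid\iota_1(x)=\iota_2(y)\,\}\;,
$$
which is compact by (b) and (c).

Let $T\supset C$ be the set of all $(x,y)\in M_1\times M_2$ such that $\iota_1(x)=\iota_2(y)$ and \eqref{e:sum} is an isomorphism. Let $\varepsilon(x,y)=\pm1$ be the sign of this isomorphism with respect to the orientations, and let $\sigma_i:T\to M_i$ be the projections. By (a), $\iota_1$ is transverse to $\calF$ and $\iota_{1\ast}^{-1}(T\calF)=T\calF_1$. Hence $\iota_1\times\iota_2$ is transverse to the diagonal along $T$, and $T$ is a manifold of dimension $\codim\calF_2$. If $(a,b)$ is tangent to $T$ and $b\in T\calF_2$, then $a\in T\calF_1$, and the injectivity of \eqref{e:sum} gives $(a,b)=0$. Thus $\sigma_2$ is a transversal of $\calF_2$, and $D_T$ is defined.

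\begin{defn}[{\cite[Definition~2.1]{AH}}]\label{d:intersection}
The \emph{intersection number} is the value of $D_T$ on the function $\varepsilon\,\sigma_1^\ast f$; that is,
$$
\langle(\iota_1,f),(\iota_2,D)\rangle=D_T(\chi\,\varepsilon\,\sigma_1^\ast f)\;,
$$
where $\chi\in C_c^\infty(T)$ equals $1$ near $C$.
\end{defn}

Since $\supp\sigma_1^\ast f\cap\supp D_T\subset C$, this number does not depend on $\chi$. It is also unchanged when $T$ is replaced by an open neighborhood of $C$, as is done in \cite{AH}.

\begin{thm}[{\'Alvarez L\'opez--Hector \cite[Theorem~2.2]{AH}}]\label{t:main}
Let $\iota_1,\iota_2$ be as in {\rm(a)}, and let $f_m$ and $D_n$ be sequences as in {\rm(b)} and {\rm(c)}. Assume that, for all $m$ and $n$, the maps $\iota_1|_{\supp f_m}$ and $\iota_2|_{\supp D_n}$ intersect transversely in $\calF$, and
$$
\langle(\iota_1,f_m),(\iota_2,D_n)\rangle\ne0\quad\Longleftrightarrow\quad m=n\;.
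$$
Then $\calH_c^k(\calF)$ has infinite dimension.
\end{thm}

\section{Leafwise reduced cohomology and invariant distributions}\label{sec:subfoliations}

In this section, $(\iota_2,D)$ is turned into a linear functional on $\calH_c^k(\calF)$, and Theorem~\ref{t:main} is reduced to a formula for it.

We recall how leafwise forms are integrated against $D$ \cite{RS,Haefliger}. A \emph{box} for an oriented foliation is an open subset identified with a product $T'\times P$, where $P$ is connected and the slices $\{t\}\times P$ are open subsets of leaves. The slices carry the orientation of the foliation, and $T'$ is a transversal. For a leafwise form $\omega$ of top degree with compact support in a box, put
\begin{equation}\label{e:box}
\int_D\omega=D_{T'}\Big(t\mapsto\int_{\{t\}\times P}\omega\Big)\;.
\end{equation}
By holonomy invariance, two boxes give the same value on forms supported close enough to a common point. So partitions of unity extend \eqref{e:box} to a continuous linear functional on all compactly supported leafwise forms of top degree. It vanishes on forms whose support misses $\supp D$. By Stokes' theorem on the slices, it also vanishes on leafwise derivatives of compactly supported forms. We apply it to ordinary forms by restricting them to the leaves.

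Now let $D$ be as in (c) and $\alpha\in\Omega_c^k(\calF)$. Define
$$
D(\iota_2^\ast\alpha)=\int_D\omega\;,
$$
where $\omega\in\Omega_c^k(\calF_2)$ is any form that agrees with $\iota_2^\ast\alpha$ near $S$. One can take $\omega=\kappa\,\iota_2^\ast\alpha$, where $\kappa\in C_c^\infty(M_2)$ equals $1$ near the compact set $S\cap\iota_2^{-1}(\supp\alpha)$. A single $\kappa$ serves for all $\alpha$ supported in a given compact set, so the functional is continuous. If $\alpha=d_\calF\eta$ with $\eta$ compactly supported, choose $\kappa$ for $\eta$ and take $\omega=d_{\calF_2}(\kappa\,\iota_2^\ast\eta)$; this gives $D(\iota_2^\ast\alpha)=0$. We therefore obtain a linear functional $\zeta\mapsto D(\iota_2^\ast\zeta)$ on $\calH_c^k(\calF)$.

The next statement is \cite[Proposition~3.1]{AH}. It is proved in Section~\ref{sec:Poincare}.

\begin{prop}\label{p:duality}
Given $\iota_1$ and $f$, there is a class $\zeta\in\calH_c^k(\calF)$ such that
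$$
D(\iota_2^\ast\zeta)=\langle(\iota_1,f),(\iota_2,D)\rangle
$$
for every pair $(\iota_2,D)$ satisfying the conditions of Section~\ref{sec:main}.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\zeta_m$ be the class given by Proposition~\ref{p:duality} for $f_m$. The functional $\zeta\mapsto D_n(\iota_2^\ast\zeta)$ is nonzero on $\zeta_n$ and zero on all the other $\zeta_m$. So the $\zeta_m$ are linearly independent.
\end{proof}

\section{Leafwise Poincar\'e duality}\label{sec:Poincare}

After recalling integration along fibers, we construct the class $\zeta$ and evaluate it. Direct sums are oriented in the order written. In an exact sequence $0\to K\to E\to Q\to0$, the orientation of $E$ is that of $Q$ followed by that of $K$.

\subsection{Integration along the fibers}

Let $g:Z\to M$ be a submersion with $\ker g_\ast$ oriented. If $\theta$ is a form on $Z$ and $g$ is proper on $\supp\theta$, its integral along the fibers is a form $g_!\theta$ on $M$, supported in the closed set $g(\supp\theta)$. We use three standard properties.
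\begin{itemize}
\item[(i)] $d\,g_!\theta=g_!\,d\theta$.
\item[(ii)] For any map $j:M'\to M$, we have $j^\ast g_!\theta=h_!u^\ast\theta$, where $u$ and $h$ are the projections of the fiber product $Z\times_MM'$ to $Z$ and $M'$. Here $h$ is a submersion with the same oriented fibers as $g$.
\item[(iii)] $\int_Mg_!\theta=\int_Z\theta$ if $M$ is oriented and $\theta$ is compactly supported of top degree.
\end{itemize}
A partition of unity reduces them to the case of a projection $\R^m\times\R^r\to\R^m$, where $g_!$ is integration in the last $r$ variables; see \cite[\S6]{BT}.

\subsection{Construction of the class}\label{ss:class}

Choose compactly supported vector fields $X_1,\dots,X_N$ on $M$, with $N\ge\dim\calF$, that are tangent to $\calF$ and span $T\calF$ along the compact set $\iota_1(\supp f)$. For $s\in\R^N$, let $\phi_s$ be the time one flow of $\sum_js_jX_j$, and set
$$
g(x,s)=\phi_s(\iota_1(x))\;.
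$$
At the points of $\supp f\times\{0\}$, the image of $g_\ast$ is $\iota_{1\ast}TM_1+T\calF=TM$. So we can restrict $g$ to a submersion $g:U\times B\to M$, where $U$ is an open neighborhood of $\supp f$ and $B\subset\R^N$ is an open ball centered at $0$. Since the flows preserve each leaf, $g_\ast$ maps $T\calF_1\oplus\R^N$ into $T\calF$. Comparing codimensions, we get
\begin{equation}\label{e:preimage}
g_\ast^{-1}(T\calF)=T\calF_1\oplus\R^N\;.
\end{equation}
Thus the fibers of $g$ have dimension $N-k$, and are oriented by the exact sequence
$$
0\to\ker g_\ast\to T\calF_1\oplus\R^N\to g^\ast T\calF\to0\;.
$$

We keep the same notation for $f$, and for forms on $B$, after pulling them back by projections. For $\gamma\in\Omega_c^\cdot(B)$, property (i) gives
$$
d\,g_!(f\gamma)=g_!(f\,d\gamma)+g_!(df\wedge\gamma)\;.
$$
The last term restricts to zero on every leaf $L$ of $\calF$. This follows from (ii) for the inclusion of $L$, because $df$ vanishes on $g^{-1}(L)$ by \eqref{e:preimage}. Hence $\gamma\mapsto g_!(f\gamma)|_{T\calF}$ is a homomorphism of complexes $\Omega_c^\cdot(B)\to\Omega_c^\cdot(\calF)$ that lowers degrees by $N-k$. The forms $\beta\in\Omega_c^N(B)$ with $\int_B\beta=1$ are closed and mutually cohomologous in $\Omega_c^\cdot(B)$. So all of them define the same class
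$$
\zeta=\big[\,g_!(f\beta)|_{T\calF}\,\big]\in\calH_c^k(\calF)\;.
$$

\subsection{Proof of Proposition~\ref{p:duality}}

Given $(\iota_2,D)$, form the fiber product
$$
W=\{\,(x,s,y)\in U\times B\times M_2\mid g(x,s)=\iota_2(y)\,\}\;.
$$
The projection $h:W\to M_2$ is a submersion with the same oriented fibers as $g$. The foliation $\calG=h^\ast\calF_2$ has dimension $N$, and is oriented by $\calF_2$ followed by the fibers. By \eqref{e:preimage},
$$
T\calG=\{\,(a,v,b)\in T\calF_1\oplus\R^N\oplus T\calF_2\mid g_\ast(a,v)=\iota_{2\ast}b\,\}\;.
$$
In particular, $f$ is basic for $\calG$.

Composition with $h$ turns transversals of $\calG$ into transversals of $\calF_2$. So $D$ defines a holonomy invariant transverse distribution $D'$ of $\calG$, and
\begin{equation}\label{e:Fubini}
\int_Dh_!\theta=\int_{D'}\theta\qquad\text{for all }\theta\in\Omega_c^N(W)\;.
\end{equation}
Indeed, by a partition of unity, we may assume that $h$ is a projection of boxes $T'\times(P\times P')\to T'\times P$. Then \eqref{e:Fubini} follows from \eqref{e:box} by applying (ii) and (iii) to each slice.

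Identify $T_0=T\cap(U\times M_2)$ with an open subset of the level $\{s=0\}$ of $W$, by $(x,y)\equiv(x,0,y)$. Note that $C\subset T_0$ and $h=\sigma_2$ on $T_0$.

\begin{lem}\label{l:box}
There are an open neighborhood $T'$ of $C$ in $T_0$, a ball $B'\subset B$ centered at $0$, and a box $T'\times B'\subset W$ for $\calG$, in which $(t,0)=t$ and the second coordinate is $s$. The orientation of the slice $\{t\}\times B'$ is $\varepsilon(t)$ times the standard one.
\end{lem}

\begin{proof}
For $t=(x,0,y)\in T_0$, consider the linear map
$$
\Theta:T_x\calF_1\oplus T_t\calG\to T_x\calF_1\oplus\R^N\;,\qquad\Theta(a',(a,v,b))=(a'+a,v)\;.
$$
It takes $\ker h_\ast$ identically onto $\ker g_\ast$, and the induced map on the quotients is \eqref{e:sum}. So $\Theta$ is an isomorphism of sign $\varepsilon(t)$. It is also the identity on $T_x\calF_1$, and induces $ds:T_t\calG\to\R^N$ on the quotients by this summand. So $ds:T_t\calG\to\R^N$ is an isomorphism of sign $\varepsilon(t)$ too.

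Let $W_0\supset T_0$ be the open set where $ds|_{T\calG}$ is an isomorphism. For $v\in\R^N$, let $Y_v$ be the vector field on $W_0$ tangent to $\calG$ with $ds(Y_v)=v$, and let $\psi_v$ be its time one flow. Take a relatively compact open neighborhood $T'$ of $C$ in $T_0$. If $B'$ is small, $\psi_v$ is defined on $T'$ for all $v\in B'$. It is a diffeomorphism between open subsets of $W_0$ that increases $s$ by $v$, so it maps $T'$ diffeomorphically onto an open subset of the level $\{s=v\}$. Therefore $(t,v)\mapsto\psi_v(t)$ is an injective local diffeomorphism $T'\times B'\to W$. It sends each slice into the leaf through $t$, and so it is the required box.
\end{proof}

Choose $\chi\in C_c^\infty(T')$ equal to $1$ on an open neighborhood $T''$ of $C$. For $r>0$ less than the radius of $B'$, the sets
$$
C_r=\{\,(x,s,y)\in W\mid x\in\supp f,\ |s|\le r,\ y\in S\,\}
$$
are compact because $\iota_2|_S$ is proper, and their intersection is $C$. Fix $r$ such that $C_r\subset T''\times B'$, and represent $\zeta$ by using a form $\beta$ supported in $\{|s|\le r\}$.

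Let $\theta\in\Omega_c^N(W)$ be $\chi(t)\,f\beta$ on the box and zero elsewhere. The support of $f\beta-\theta$ is contained in that of $f\beta$, on which $h$ is proper, and it misses $C_r$. Hence it misses $h^{-1}(S)$. Using (ii), we conclude that
$$
\iota_2^\ast g_!(f\beta)=h_!(f\beta)=h_!\theta\qquad\text{near }S\;.
$$
Since $f$ is basic for $\calG$, we have $\theta=\chi(t)\,\sigma_1^\ast f(t)\,\beta(s)$ on the box. Also $D'_{T'}=D_T|_{T'}$, because $h=\sigma_2$ on $T'$. Now \eqref{e:Fubini}, \eqref{e:box} and Lemma~\ref{l:box} give
$$
D(\iota_2^\ast\zeta)=\int_Dh_!\theta=\int_{D'}\theta
=D_T\Big(\chi\,\varepsilon\,\sigma_1^\ast f\int_{B'}\beta\Big)
=\langle(\iota_1,f),(\iota_2,D)\rangle\;.
$$
This proves Proposition~\ref{p:duality}, and with it Theorem~\ref{t:main}.\qed

\begin{rem}
The form $g_!(f\beta)$ is supported in $g(\supp f\times\supp\beta)$. So $\zeta$ can be represented inside any neighborhood of $\iota_1(\supp f)$. This is the additional property, \cite[Remark~3]{AH}, needed there for Lie foliations.
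\end{rem}

\begin{rem}
The proof does not use that the $\iota_i$ are immersions, nor that $\iota_2$ is transversely regular. These hypotheses can be omitted from Theorem~\ref{t:main} and Proposition~\ref{p:duality}.
\end{rem}

\end{document}
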